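\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{All group algebras are zero Jordan product determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach algebra is zero Jordan product determined if each continuous bilinear map
on it that vanishes on anticommuting pairs factors continuously through $ab+ba$.
We prove that $L^1(G)$ has this property for every locally compact group $G$, which
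answers a question of Alaminos, Bre\v sar, Extremera, and Villena. We also show that,
for unital Banach algebras and for unital complex algebras, neither of the properties
``zero product determined'' and ``zero Jordan product determined'' implies the other.
This disproves both halves of a conjecture of Jia and Xiao.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims: to remove amenability from the theorem that group algebras of
amenable groups are zero Jordan product determined, and to decide whether that theorem
is an instance of a general implication between zero products and zero Jordan products.
We begin with the definitions and with what is known.

Let $A$ be a complex Banach algebra, and put $a\circ b=ab+ba$ and $[a,b]=ab-ba$.
Consider the following conditions on a bilinear map $\varphi$ on $A\times A$:
\begin{align}
ab=0 \ &\Longrightarrow\ \varphi(a,b)=0, \label{P}\\
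a\circ b=0 \ &\Longrightarrow\ \varphi(a,b)=0. \label{J}
\end{align}
One calls $A$ \emph{zero product determined} if each continuous, Banach space valued
$\varphi$ satisfying \eqref{P} equals $\sigma(ab)$ for a continuous linear map $\sigma$
on the span of the products. Using \eqref{J} and $\sigma(a\circ b)$ instead gives the
\emph{zero Jordan product determined} Banach algebras. For the latter it is enough to
test scalar-valued maps \cite[Proposition~2.1]{ABEVJ}. Dropping all topology gives the
corresponding \emph{algebraic} notions. When $A$ has a bounded approximate identity, it
is zero product determined exactly when it has \emph{property $\mathbb B$} of
\cite{ABEV0}, that is, when
\[
\varphi(ab,c)=\varphi(a,bc)\quad(a,b,c\in A)
\]
for each continuous $\varphi$ satisfying \eqref{P}. The monograph \cite{Book} surveys
the subject.

All $C^*$-algebras and all group algebras are zero product determined \cite{ABEV0}, and
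they also have the analogous property for the Lie product \cite{ABEVLie}. Alaminos,
Bre\v sar, Extremera, and Villena proved that $C^*$-algebras, and the algebras $L^1(G)$
with $G$ amenable, are zero Jordan product determined \cite[Theorem~3.6]{ABEVJ}. They
asked about arbitrary $G$ \cite[Question~3.7]{ABEVJ}. We answer this in the
affirmative. In fact, Theorem~\ref{main} applies to each Banach algebra that has a
bounded approximate identity and is spanned, in the strict topology, by a group of
doubly power bounded multipliers. The idea is that any obstruction lives on a Lie
solvable quotient, and that such a quotient is commutative by a theorem of Gelfand.

It is then natural to expect that property $\mathbb B$ and a bounded approximate
identity already suffice, at least for weakly amenable algebras. The algebraic theory
points the same way. A unital complex algebra generated by idempotents is both zero
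product determined \cite{Book} and zero Jordan product determined \cite{ALH}. In finite
dimensions both converses hold, by theorems of Bre\v sar \cite{B1} and of Jia and Xiao
\cite{JX}. The latter authors conjectured that the two properties are equivalent for
all unital algebras \cite[Conjecture~2.7]{JX}. Moreover, it is noted in
\cite[Section~4]{ABEVJ}, and again in \cite{JX}, that no unital algebra with either
property was known other than those generated by idempotents.

We show that these expectations fail. There is a unital, weakly amenable, zero product
determined Banach algebra that is not zero Jordan product determined
(Theorem~\ref{ex1}). There is also a unital zero Jordan product determined Banach
algebra that is not zero product determined (Theorem~\ref{ex2}). Both examples work in
the algebraic sense as well, and neither is generated by idempotents.

For subspaces $U,V$ of an algebra, $UV$ and $[U,V]$ denote the linear spans of the
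corresponding products and commutators. We put $A^{(1)}=[A,A]$ and
$A^{(n+1)}=[A^{(n)},A^{(n)}]$. These are Lie ideals of $A$, and $A$ is \emph{Lie
solvable} if one of them is zero. A bounded approximate identity is always denoted by
$(e_\lambda)$.

\section{Reduction to derivations}

By a \emph{cocycle} on $A$ we mean a continuous bilinear functional $\delta$ such that
\begin{equation}\label{coc}
\delta(ab,c)=\delta(a,bc)+\delta(b,ca)\quad(a,b,c\in A).
\end{equation}
This says that $a\mapsto\delta(a,\cdot)$ is a continuous derivation into the dual
$A^*$. The inner derivations correspond to the \emph{inner} cocycles $\tau([a,b])$ with
$\tau\in A^*$, and $A$ is \emph{weakly amenable} if all cocycles are inner. The set
$\ker\delta=\{a:\delta(a,A)=\{0\}\}$ is a closed subalgebra, and
\begin{equation}\label{lie}
\delta([a,b],c)=\delta(a,[b,c])+\delta(b,[c,a])\quad(a,b,c\in A).
\end{equation}

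The first lemma is essentially \cite[Lemmas~2.5 and~2.6]{ABEVLie}. We give the
computation because it will be needed again in Section~\ref{s5}.

\begin{lemma}\label{dec}
Suppose that $A$ has property $\mathbb B$ and a bounded approximate identity. Each
continuous bilinear functional $\varphi$ satisfying \eqref{J} can be written as
$\varphi(a,b)=\sigma(a\circ b)+\delta(a,b)$, where $\sigma\in A^*$ and $\delta$ is a
cocycle satisfying \eqref{J}.
\end{lemma}

\begin{proof}
If $ab=0$, then $(x,y)\mapsto\varphi(bx,ya)$ satisfies \eqref{P}, because $xy=0$ gives
$bx\circ ya=0$. Hence, for fixed $x,y,z\in A$, the functional
\[
\psi(a,b)=\varphi(bxz,ya)-\varphi(bx,zya)
\]
satisfies \eqref{P}, and so $\psi(aw,b)=\psi(a,wb)$. With $r=bx$ and $s=ya$ this reads
\begin{equation}\label{four}
\varphi(rz,sw)-\varphi(r,zsw)=\varphi(wrz,s)-\varphi(wr,zs).
\end{equation}
Products are dense in $A$, so \eqref{four} holds for all $r,s,z,w\in A$. Let $2\sigma$
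be a weak$^*$ cluster point of $(\varphi(e_\lambda,\cdot))$. Taking $r=e_\lambda$, we get
\[
\varphi(w,zs)+\varphi(z,sw)-\varphi(wz,s)=2\sigma(zsw).
\]
The functional $\sigma(a\circ b)$ satisfies the same identity, so the difference is a
cocycle.
\end{proof}

The next argument comes from \cite[Theorem~2.1]{ABESV} and \cite[Lemma~3.2]{ABEVJ}.

\begin{lemma}\label{sym}
Suppose that $A$ has property $\mathbb B$ and a bounded approximate identity. Each
cocycle $\delta$ satisfying \eqref{J} is symmetric on $[A,A]\times[A,A]$.
\end{lemma}

\begin{proof}
Let $N$ be the closed linear span of the square-zero elements. For fixed $x\in A$, the
map $(a,b)\mapsto bxa+N$ satisfies \eqref{P}. Hence $[bxa,y]\in N$ for all
$a,b,x,y\in A$, and so $[A,A]\subset N$. If $x^2=y^2=0$, then
$x\circ x=y\circ y=(x-y)\circ(x+y)=0$. This gives $\delta(x,y)=\delta(y,x)$.
\end{proof}

We now localize such cocycles. The passage from a Lie ideal to an associative ideal in
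the proof is Herstein's classical device \cite{H}. See \cite{R} for its use in
$C^*$-algebras.

\begin{proposition}\label{solv}
Suppose that $A$ has a bounded approximate identity, and let $\delta$ be a cocycle that
is symmetric on $[A,A]\times[A,A]$. Then the closure $J$ of $A^{(4)}A$ is an ideal,
$A/J$ is Lie solvable, and $\delta(J,A)=\delta(A,J)=\{0\}$.
\end{proposition}

\begin{proof}
The identity $bxa=[b,x]a+xba$ shows that $J$ is an ideal. It contains $A^{(4)}$, so
$A/J$ is Lie solvable.

Let $2t$ be a weak$^*$ cluster point of $(\delta(\cdot,e_\lambda))$. Putting
$c=e_\lambda$ in \eqref{coc} gives
\begin{equation}\label{tr}
\delta(a,b)+\delta(b,a)=2t(ab)\quad(a,b\in A).
\end{equation}
Thus $t(ab)=t(ba)$ for all $a,b\in A$, and $\delta(u,v)=t(uv)$ for $u,v\in A^{(1)}$.
For such $u,v$ and any $a\in A$, \eqref{lie} yields
\[
\delta([u,v],a)=t(u[v,a])+t(v[a,u])=2t([u,v]a).
\]
Therefore
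\begin{equation}\label{A2}
\delta(m,a)=2t(ma)\quad(m\in A^{(2)},\ a\in A).
\end{equation}
When $a\in A^{(1)}$, the left side is also $t(ma)$. Hence $t(A^{(2)}A^{(1)})=\{0\}$.
For $m,m'\in A^{(2)}$ and $a\in A$ it follows that $t([m,m']a)=t(m[m',a])=0$. So $t$
vanishes on $A^{(3)}A$, and $A^{(3)}\subset\ker\delta$ by \eqref{A2}.

Finally, let $x,y\in A^{(3)}$ and $a\in A$. Then
\[
[x,y]a=[x,ya]-y[x,a]\in A^{(3)}+A^{(3)}A^{(3)}\subset\ker\delta .
\]
Thus $\delta(J,A)=\{0\}$. Since $t(J)=\{0\}$, \eqref{tr} shows that $\delta(A,J)=\{0\}$.
\end{proof}

\section{Doubly power bounded multipliers}

An invertible element $u$ of a unital Banach algebra is \emph{doubly power bounded} if
$\sup_{n\in\mathbb Z}\|u^n\|<\infty$. In this case $f(u)=\sum\widehat f(n)u^n$ defines a
continuous homomorphism on the Wiener algebra $A(\mathbb T)$. We write $z$ for the
identity function on $\mathbb T$, and we use two known facts.
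\begin{enumerate}
\item[(F1)] A doubly power bounded element with spectrum $\{1\}$ equals $1$
(Gelfand \cite{G}).
\item[(F2)] If a continuous bilinear functional $\psi$ on
$A(\mathbb T)\times A(\mathbb T)$ vanishes on pairs of functions with disjoint supports,
then $\psi(z,1)=\psi(1,z)$. This expresses spectral synthesis for the diagonal of
$\mathbb T^2$; see \cite[Section~2]{ABEV0}.
\end{enumerate}

\begin{lemma}\label{rad}
Let $B$ be a Lie solvable unital Banach algebra. Then every irreducible representation
of $B$ is one-dimensional. In particular, $uvu^{-1}v^{-1}$ has spectrum $\{1\}$ for all
invertible $u,v\in B$.
\end{lemma}

\begin{proof}
Suppose that $B$ has an algebraically irreducible representation of dimension at least
two. By the Jacobson density theorem, $M_2(\mathbb C)$ is then a quotient of a
subalgebra of $B$. But $M_2(\mathbb C)$ is not Lie solvable. Thus $B$ is commutative
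modulo its radical, and the last assertion follows.
\end{proof}

Let $M(A)$ be the algebra of two-sided multipliers of $A$. A net $(\mu_i)$ in $M(A)$
converges \emph{strictly} to $\mu$ if $\mu_ia\to\mu a$ and $a\mu_i\to a\mu$ for every
$a\in A$.

\begin{theorem}\label{main}
Let $A$ be a Banach algebra with a bounded approximate identity. Suppose that there is a
subgroup $\Gamma$ of the invertible group of $M(A)$, consisting of doubly power bounded
elements, such that $A$ lies in the strict closure of $\operatorname{span}\Gamma$. Then:
\begin{enumerate}
\item the only cocycle on $A$ that is symmetric on $[A,A]\times[A,A]$ is zero;
\item $A$ has property $\mathbb B$ and is zero Jordan product determined.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\delta$ be such a cocycle, and let $J$ be the ideal from
Proposition~\ref{solv}. We may assume that $Q=A/J$ is not zero.

We first show that $Q$ is commutative. The approximate identity makes $J$ invariant
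under multipliers. So $L(\mu)(a+J)=\mu a+J$ defines a continuous unital homomorphism
$L$ from $M(A)$ into the bounded operators on $Q$. The algebra $L(A)$ is a quotient of
$Q$, and so it satisfies the multilinear identity expressing $Q^{(4)}=\{0\}$. Now
$L(\mu e_\lambda)\to L(\mu)$ in the strong operator topology, in which multiplication is
separately continuous. Taking limits in one variable at a time, we see that $L(M(A))$
satisfies the same identity. Hence its norm closure is Lie solvable.

Let $\gamma_1,\gamma_2\in\Gamma$. The operator
$L(\gamma_1\gamma_2\gamma_1^{-1}\gamma_2^{-1})$ has spectrum $\{1\}$ by
Lemma~\ref{rad}. It is doubly power bounded because $\Gamma$ is a group, so it is the
identity by (F1). Thus $L(\Gamma)$ is commutative, and by separate strong continuity so
is $L(A)$. This gives $[a,b]=\lim[a,b]e_\lambda\in J$ for $a,b\in A$. It also follows
that $[\mu,a]=\lim[\mu e_\lambda,a]\in J$ for $\mu\in M(A)$ and $a\in A$. Consequently,
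factors may be permuted inside either argument of $\delta$.

Fix $\gamma\in\Gamma$ and put
\[
\varepsilon(a,b)=\delta(\gamma a,b)-\delta(a,\gamma b).
\]
Expanding $\delta((\gamma a)c,b)$ and $\delta(ac,\gamma b)$ by \eqref{coc}, we find that
$\varepsilon(ac,b)=\varepsilon(a,cb)$ for $a,b,c\in A$. Taking $c=\gamma e_\lambda$
gives $\varepsilon(\gamma a,b)=\varepsilon(a,\gamma b)$. Therefore
\[
n\,\varepsilon(a,b)=\sum_{i=0}^{n-1}\varepsilon(\gamma^ia,\gamma^{-i}b)
=\delta(\gamma^na,\gamma^{1-n}b)-\delta(a,\gamma b).
\]
The right side is bounded in $n$, so $\varepsilon=0$. By strict approximation,
$\delta(ca,b)=\delta(a,cb)$ for all $a,b,c\in A$. Comparing with \eqref{coc}, we obtain
$\delta(c,ab)=0$. Hence $\delta=0$.

(2) Property $\mathbb B$ is obtained as in \cite{ABEV0}. If a continuous bilinear
functional $\psi$ satisfies \eqref{P}, then (F2) applies to
$(f,g)\mapsto\psi(af(\gamma),g(\gamma)b)$. So $\psi(a\gamma,b)=\psi(a,\gamma b)$ for
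$\gamma\in\Gamma$, and strict approximation allows us to replace $\gamma$ by any element
of $A$. The remaining assertion follows from (1) and Lemmas~\ref{dec} and~\ref{sym}.
\end{proof}

For a locally compact group $G$, the multiplier algebra of $L^1(G)$ is the measure
algebra $M(G)$. The unit point masses form a bounded group whose span is strictly dense
\cite[Section~3.3]{D}. This gives the answer to \cite[Question~3.7]{ABEVJ}.

\begin{corollary}\label{group}
For every locally compact group $G$, the Banach algebra $L^1(G)$ is zero Jordan product
determined.
\end{corollary}

Taking for $\Gamma$ the unitary group of $M(A)$ recovers the result of \cite{ABEVJ} on
$C^*$-algebras. For unital algebras one can even do without the group. The following is
an analytic counterpart of the theorem of An, Li, and He \cite{ALH}.

\begin{proposition}\label{unital}
A unital Banach algebra $A$ is zero Jordan product determined in each of the following
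cases:
\begin{enumerate}
\item its doubly power bounded elements generate a dense subalgebra;
\item it has property $\mathbb B$ and has no characters.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), property $\mathbb B$ follows from (F2) as above, since the elements $u$
with $\psi(au,b)=\psi(a,ub)$ for all $a,b$ form a closed subalgebra. So in both cases it
suffices, by Lemma~\ref{dec}, to show that a cocycle $\delta$ satisfying \eqref{J} is
zero.

(1) Let $u$ be doubly power bounded, let $x\in A$, and let $g,h\in A(\mathbb T)$ have
disjoint supports. Choose $f\in A(\mathbb T)$ equal to $1$ on the support of $g$ and to
$-1$ on that of $h$. Put $s=f(u)$ and $y=g(u)xh(u)$. Then $[u,s]=0$, $[s,y]=2y$, and
$s\circ[y,u]=0$, so \eqref{lie} gives $\delta(u,y)=0$. By (F2),
$\delta(u,ux)=\delta(u,xu)$ for all $x\in A$. Together with \eqref{coc} this yields
$\delta(u^n,u^{1-n}x)=n\delta(u,x)$. Hence $u\in\ker\delta$, and so $\delta=0$.

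(2) By Lemma~\ref{rad}, $A$ has no non-zero Lie solvable quotient by a closed ideal.
Now apply Lemma~\ref{sym} and Proposition~\ref{solv}.
\end{proof}

\section{Applications}

The following description of commutators was known for $C^*$-algebras and for group
algebras of amenable groups \cite[Corollaries~3.4 and~3.5, Theorem~4.2]{ABEVJ}.

\begin{theorem}
Let $A$ be as in Theorem~\ref{main}, for instance $A=L^1(G)$ for an arbitrary locally
compact group $G$. Then
\[
\overline{[A,A]}=\overline{\bigl[[A,A],[A,A]\bigr]}
=\overline{\operatorname{span}}\,\{ab: a,b\in A,\ a\circ b=0\}.
\]
\end{theorem}

\begin{proof}
The first space contains the other two, since $a\circ b=0$ gives $2ab=[a,b]$. Suppose
that $\tau\in A^*$ annihilates the second or the third space. Then the cocycle
$\tau([a,b])$ either vanishes on $[A,A]\times[A,A]$ or satisfies \eqref{J}. By
Lemma~\ref{sym} and Theorem~\ref{main} it is zero. The Hahn--Banach theorem finishes the
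proof.
\end{proof}

Since group algebras are semisimple, Corollary~\ref{group} and
\cite[Proposition~4.1]{ABEVJ} also describe their centres.

\begin{corollary}
Let $G$ be a locally compact group. An element $f\in L^1(G)$ is central if and only if
$(f\circ g)\circ h=0$ for all $g,h\in L^1(G)$ with $g\circ h=0$.
\end{corollary}

\section{Counterexamples}\label{s5}

Each of our two main examples has an ideal of finite codimension that is generated by
idempotents. Everything then depends on which relations lift from the quotient, and we
prevent unwanted lifts by counting ranks. We start with two algebraic lemmas. They are
variations on standard arguments with idempotents; compare \cite[Chapter~2]{Book},
\cite{ALH}, and \cite[Section~3]{GT}. No continuity is assumed in them.

\begin{lemma}\label{idem}
Let $I$ be a left ideal of a unital algebra $\mathcal M$. Suppose that $I$ contains
elements $f_{ij}$ $(i,j=1,2)$ such that $f_{ij}f_{kl}$ is $f_{il}$ for $j=k$ and $0$
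otherwise, and such that $\mathcal Mf_{11}\mathcal M=\mathcal M$. Then the algebra $I$ is
generated by its idempotents.
\end{lemma}

\begin{proof}
Let $E$ be the subalgebra generated by the idempotents of $I$, and put $f=f_{11}$. For
$x\in I$, the elements $f+fx-fxf$ and $f+xf-fxf$ are idempotents. So $fx-fxf$ and
$xf-fxf$ belong to $E$. Applying this to $xf_{12}$ and to $f_{21}$ shows that
$fxf_{12},f_{21}\in E$, whence $fxf\in E$. Thus $fI$ and $If$ lie in $E$. Since
$\mathcal Mf=If$, we get $I=\mathcal Mf\mathcal MI\subset(If)(fI)\subset E$.
\end{proof}

\begin{lemma}\label{lift}
Let $A$ be a unital complex algebra, and let $I$ be an ideal contained in the subalgebra
$E$ generated by the idempotents of $A$. Let $p,q\in A$ be such that $1-p-q\in I$.
\begin{enumerate}
\item If a bilinear map $\psi$ satisfies \eqref{P}, then
\[
S=\{x\in A:\psi(ax,b)=\psi(a,xb)\text{ for all }a,b\in A\}
\]
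is a subalgebra containing $E$. If $pq=qp=0$, then $p\in S$.
\item If $p\circ q=0$ and $A=\mathbb Cp+\mathbb Cq+I$, then each bilinear map $\varphi$
satisfying \eqref{J} is given by $\varphi(a,b)=\frac12\varphi(1,a\circ b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $S$ is a subalgebra. It contains each idempotent $f$, because
$\psi(af,b)=\psi(af,fb)=\psi(a,fb)$. Suppose that $pq=qp=0$, and put $r=1-p-q$. Then $r$
and $pr=rp$ lie in $I\subset S$. Hence
\begin{align*}
\psi(ap,b)-\psi(ap,pb)&=\psi(ap,rb)=\psi(apr,b)=\psi(a,rpb)\\
&=\psi(ar,pb)=\psi(a,pb)-\psi(ap,pb),
\end{align*}
and so $p\in S$.

(2) Put $\delta(a,b)=\varphi(a,b)-\frac12\varphi(1,a\circ b)$. This map satisfies
\eqref{J}, and $\delta(1,A)=\{0\}$. In the proof of \eqref{four}, property $\mathbb B$
served only to move $z$ and $w$ from one argument to the other. By (1), therefore,
\eqref{four} holds for all $z,w\in E$ and $r,s\in A$. Taking $r=1$, we see as before
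that $\delta$ satisfies \eqref{coc} for $a,b\in E$ and $c\in A$.

Let $f$ be an idempotent. Then $\delta(f,c)=\delta(f,fc)+\delta(f,cf)$, so
$\delta(f,\cdot)$ vanishes on $fAf$ and on $(1-f)A(1-f)$. It also vanishes on $fA(1-f)$
and $(1-f)Af$, whose elements anticommute with $2f-1$. It follows that
$\delta(E,A)=\{0\}$.

Applying this to the transpose of $\varphi$ gives
$\varphi(a,u)=\frac12\varphi(a\circ u,1)$ for $u\in E$ and $a\in A$. If $u\in I$, then
$a\circ u\in E$, so $\delta(a\circ u,1)=0$, that is,
$\varphi(a\circ u,1)=\varphi(1,a\circ u)$. Thus $\delta(A,I)=\{0\}$ as well. Finally,
$\delta(p,q)=\delta(q,p)=0$ by \eqref{J}. Hence
$\delta(p,p)=\delta(1,p)-\delta(q,p)=0$, and likewise $\delta(q,q)=0$. So $\delta=0$.
\end{proof}

The first example needs a coefficient algebra that is rigid in the way analytic
functions are, but which has no derivations. We use a Beurling algebra. The relation
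between derivations and the growth of the weight is well known; see \cite{BCD}.

\begin{lemma}\label{weight}
There are a submultiplicative weight $\omega\ge1$ on $\mathbb Z$ and positive integers
$n_j\to\infty$ such that the Banach algebra
\[
R=\Bigl\{f\in C(\mathbb T):\|f\|=\sum_n|\widehat f(n)|\,\omega(n)<\infty\Bigr\}
\]
has the following properties:
\begin{enumerate}
\item $\|z^{\pm n_j}\|\le e^2$ for all $j$;
\item a function in $R$ that vanishes on an arc is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n_1=1$, and suppose that $n_j$ has been chosen. The set
\[
K_j=\Bigl\{g\in C(\mathbb T):\sum_n|\widehat g(n)|e^{|n|/n_j}\le1\Bigr\}
\]
is compact in $C(\mathbb T)$ and consists of real-analytic functions. So there is
$\varepsilon_j\in(0,1/j)$ with the following property: if $g\in K_j$ and
$|g|\le\varepsilon_j$ on some arc of length $1/j$, then $\|g\|_\infty\le1/j$. Let
$n_{j+1}$ be a multiple of $n_j$ that is at least $\max\{2n_j,2j/\varepsilon_j\}$. Define
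\[
\omega(n)=\exp\sum_{j\ge1}\frac{\dist(n,n_{j+1}\mathbb Z)}{n_j}.
\]
This weight is submultiplicative, and
$\log\omega(\pm n_i)\le\sum_{j\ge i}n_i/n_j\le2$. This proves (1).

Suppose that $\|f\|\le1$ and that $f$ vanishes on an arc of length $3\eta$. Let
$g(\zeta)$ be the mean of $f$ over the arc of length $2\eta$ centred at $\zeta$. Then
$g$ vanishes on an arc of length $\eta$, and
$\widehat g(n)=\widehat f(n)\sin(n\eta)/(n\eta)$ for $n\ne0$. For $j\ge1/\eta$, let
$g_j$ be the partial Fourier sum of $g$ over $|n|\le n_{j+1}/2$. In this range
$\omega(n)\ge e^{|n|/n_j}$, so $g_j\in K_j$. Moreover,
\[
\|g-g_j\|_\infty\le\frac{2}{\eta n_{j+1}}\le\varepsilon_j.
\]
Hence $\|g_j\|_\infty\le1/j$ and $\|g\|_\infty\le2/j$. It follows that $g=0$. Letting
$\eta\to0$ gives $f=0$.
\end{proof}

\begin{theorem}\label{ex1}
There is a unital, weakly amenable Banach algebra that is zero product determined but
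not zero Jordan product determined. Both assertions hold in the Banach sense and in the
algebraic sense.
\end{theorem}

\begin{proof}
Take $R$ from Lemma~\ref{weight}. Put $N=21$ and
\[
\Sigma=(\mathbb T\times\{1\})\cup(\{1\}\times\mathbb T).
\]
Let $\mathcal M$ be the Banach algebra of triples $(F,m,H)$ such that
\[
F,H\in M_N(R),\qquad m\in C(\Sigma,M_N(\mathbb C)),\qquad F(-1)=H(-1),
\]
multiplied as the matrix functions
\[
(z,w)\longmapsto\begin{pmatrix}F(z)&m(z,w)\\0&H(w)\end{pmatrix}
\qquad((z,w)\in\Sigma).
\]
Scalars will be identified with scalar matrices. Let $W\subset\mathbb C^N$ be the span
of the first $19$ basis vectors. Let $A$ consist of those triples for which $F(1)$,
$m(1,1)$, and $H(1)$ act on $W$ as scalars, say $\alpha$, $\beta$, and $\gamma$. Then
$A$ is a closed unital subalgebra of $\mathcal M$, and
\[
\pi(F,m,H)=\begin{pmatrix}\alpha&\beta\\0&\gamma\end{pmatrix}
\]
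is a continuous homomorphism from $A$ into the algebra $T_2$ of upper triangular
matrices. With $h(z)=(1+z)/2$, the elements
\[
p=(h,0,0),\qquad q=(0,0,h),\qquad v=(0,1,0)
\]
of $A$ are mapped to the matrix units $e_{11},e_{22},e_{12}$ of $T_2$. We write
$\widehat E_{ij}=(E_{ij},0,E_{ij})\in\mathcal M$, where the $E_{ij}$ are the matrix units
of $M_N(\mathbb C)$.

\smallskip
\emph{Step 1: $A$ is zero product determined.}
The ideal $I=\ker\pi$ is a left ideal of $\mathcal M$, and it contains $\widehat E_{ij}$
for $i,j\in\{20,21\}$. By Lemma~\ref{idem} it is generated by idempotents. Let $\psi$ be
any bilinear map satisfying \eqref{P}. Lemma~\ref{lift}(1) applies to the pair $p,q$ and
to its conjugate by $1+v$. So the subalgebra $S$ defined there contains $I$, $1$, $p$,
and $(1+v)p(1-v)$. The images of the last three elements span $T_2$. Hence $S=A$, and
$\psi(a,b)=\psi(ab,1)$.

\smallskip
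\emph{Step 2: $A$ is not zero Jordan product determined.}
The continuous bilinear map $\pi(a)\pi(b)$ is not symmetric. It is therefore enough to
show that it satisfies \eqref{J}. Suppose, on the contrary, that $a\circ b=0$ and
$\pi(a)\pi(b)\ne0$. Write
\[
\pi(a)=\begin{pmatrix}\alpha&\beta\\0&\gamma\end{pmatrix},\qquad
\pi(b)=\begin{pmatrix}\alpha'&\beta'\\0&\gamma'\end{pmatrix}.
\]
Then $\alpha\alpha'=\gamma\gamma'=0$ and
$\alpha\beta'+\beta\gamma'=-(\alpha'\beta+\beta'\gamma)\ne0$. After interchanging $a$
and $b$ if necessary, either $\alpha\beta'\ne0$ or $\beta'\gamma\neq0$. In both cases
these equations force $\alpha'=\gamma'=0$ and $\gamma=-\alpha$. Rescaling, we may assume
that
\[
\alpha=1,\qquad\gamma=-1,\qquad\pi(b)=e_{12}.
\]
Let $a=(F,m,H)$ and $b=(F',m',H')$. Then $F\circ F'=0$, $H\circ H'=0$, and
\begin{equation}\label{off}
Fm'+mH'+F'm+m'H=0.
\end{equation}

Let $z$ be close to $1$. Then at least $19$ eigenvalues of $F(z)$, counted with
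multiplicity, have positive real part. Let $V_+$ be the sum of the generalized
eigenspaces for the eigenvalues with positive real part, and let $V_-$ be the sum of the
others. Thus $\dim V_-\le2$. Since $F'(z)$ anticommutes with $F(z)$, it maps $V_+$ into
$V_-$. Hence $\rank F'(z)\le4$. Evaluating \eqref{off} at $(z,1)$ gives
\[
(F(z)-1)m'(z,1)=-m'(z,1)(H(1)+1)-m(z,1)H'(1)-F'(z)m(z,1).
\]
The matrices $H(1)+1$ and $H'(1)$ vanish on $W$. So the right side has rank at most
$2+2+4=8$. On the other hand, $\rank m'(z,1)\ge19$, because $m'(1,1)$ is the identity on
$W$. It follows that
\[
\rank(F(z)-1)\le10.
\]
In the same way, for $w$ close to $1$ we have $\rank H'(w)\le4$, and the identity
\[
m'(1,w)(H(w)+1)=-(F(1)-1)m'(1,w)-F'(1)m(1,w)-m(1,w)H'(w)
\]
gives $\rank(H(w)+1)\le10$.

The $11\times11$ minors of $F-1$ and of $H+1$ belong to $R$ and vanish near $1$. By
Lemma~\ref{weight}(2) they vanish identically. Since $F(-1)=H(-1)$, the matrix
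\[
(H(-1)+1)-(F(-1)-1)
\]
is twice the identity. Yet its rank is at most $20<N$, a contradiction.

\smallskip
\emph{Step 3: $A$ is weakly amenable.}
Write $A=B\oplus M$, where $B$ is the subalgebra of triples with $m=0$ and $M$ is the
ideal of triples with $F=H=0$. Let $C$ consist of the elements of $B$ for which $F$ and
$H$ are scalar-valued. It is a central subalgebra of $B$. Let $\delta$ be a cocycle on
$A$. We shall reduce it to zero by subtracting inner cocycles.

The elements $(z,0,-1)$ and $(-1,0,z)$ and their inverses generate a dense subalgebra
of $C$. If $u$ is one of these four elements and $b\in B$, then
$n\delta(u,b)=\delta(u^n,u^{1-n}b)$. This is bounded along $n=n_j$ by
Lemma~\ref{weight}(1). Hence $\delta(C,B)=\{0\}$.

Next we deal with $B\times B$. Put $f=\widehat E_{NN}$ and $v_i=\widehat E_{iN}\in B$.
Then
\[
Bf=\sum_iCv_i,\qquad fBf=Cf,\qquad B=C+(I\cap B).
\]
Every $x\in I\cap B$ equals $\sum_iv_i(\widehat E_{Ni}x)$, where
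$\widehat E_{Ni}x\in fB$. In particular, $C$, $Bf$, and $fB$ generate $B$. Define
\[
\tau(x)=\sum_i\delta(v_i,\widehat E_{Ni}x)\quad(x\in I\cap B),
\]
and extend $\tau$ to an element of $A^*$. For $c\in C$ and $x\in fB$ we have
$\delta(cv_i,x)=\delta(v_i,cx)=\tau(cv_ix)$. Thus $\delta(y,x)=\tau(yx)$ for $y\in Bf$
and $x\in fB$. Also $\tau(cf)=\delta(f,cf)=0$, because \eqref{coc} gives
$\delta(f,cf)=2\delta(f,cf)$. So $\tau(xy)=0$ for such $x$ and $y$. After subtracting
$\tau([\cdot,\cdot])$, we may therefore assume that $\delta$ vanishes on $Bf\times fB$
as well as on $C\times B$.

Let $x\in fB$ and $y\in Bf$. Then $xy=cf$ for some $c\in C$, and by \eqref{coc},
\[
\delta(x,y)=\delta(x,y)+\delta(y,x)=\delta(cf,1)=\delta(cf,f)+\delta(f,cf)=0.
\]
For any $b\in B$ it follows that
\begin{align*}
\delta(y,b)&=\delta(yf,b)=\delta(y,fb)+\delta(f,by)=0,\\
\delta(x,b)&=\delta(fx,b)=\delta(f,xb)+\delta(x,bf)=0.
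\end{align*}
Since $C$, $Bf$, and $fB$ generate $B$, we conclude that $\delta(B,B)=\{0\}$.

Finally, let $d=p-q\in C$. The operator $T=[d,\cdot]$ on $M$ is multiplication by
$h(z)+h(w)$, whose real part is at least $1$ on $\Sigma$. So $T$ is invertible, and
$\|e^{-sT}\|\to0$ as $s\to+\infty$. Define $\tau'\in A^*$ by $\tau'=0$ on $B$ and
$\tau'(x)=\delta(d,T^{-1}x)$ for $x\in M$. After subtracting $\tau'([\cdot,\cdot])$, we
have both $\delta(B,B)=\{0\}$ and $d\in\ker\delta$. Now \eqref{lie} gives
\[
\delta([d,x],y)+\delta(x,[d,y])=0\quad(x,y\in A).
\]
Since $[d,B]=\{0\}$ and $[d,M]=M$, this shows that $\delta(B,M)=\delta(M,B)=\{0\}$. For
$x,y\in M$, it shows that $\delta(e^{-sT}x,e^{-sT}y)$ does not depend on $s$, and so it
is zero. Thus $\delta=0$.
\end{proof}

In particular, the condition on commutators in \cite[Corollary~4.3]{ABEVJ} is not
automatic. A variant of the construction shows that Theorem~\ref{main} and
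Proposition~\ref{unital}(1) do not have the obvious common generalization. Without an
identity, it is not enough that $A$ lie in the subalgebra of $M(A)$ generated by the
doubly power bounded multipliers.

\begin{example}
In the construction above, let $R$ be the disc algebra, and replace the condition
$F(-1)=H(-1)$ by $m(-1,1)=m(1,-1)=0$. Call the resulting algebra $\widetilde A$. The
kernel of $\pi$ is still generated by idempotents, by Lemma~\ref{idem}. The images under
$\pi$ of the idempotents $1$, $(1,0,0)$, and $(1,h(z)h(w),0)$ span $T_2$. Hence
$\widetilde A$ is generated by idempotents, and therefore by elements $u$ with $u^2=1$.

Let $A_0$ be the closed ideal of $\widetilde A$ defined by $F(-1)=H(-1)=0$. The triples
$(h_n,0,h_n)$, where $h_n=1-((1-z)/2)^n$, form a bounded approximate identity for $A_0$.
Also, $A_0$ lies in the subalgebra of $M(A_0)$ generated by doubly power bounded
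elements. However, $\pi(A_0)=T_2$, and Step~2 applies to $A_0$ without change, since a
function in the disc algebra that vanishes on an arc is zero. Thus $A_0$ is not zero
Jordan product determined.
\end{example}

We turn to the opposite implication. Here zero products are excluded by the parity of a
rank.

\begin{theorem}\label{ex2}
There is a unital Banach algebra that is zero Jordan product determined but not zero
product determined. Both assertions hold in the Banach sense and in the algebraic sense.
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the Banach algebra of power series in two variables $\xi,\eta$ with
absolutely summable coefficients, and let $K$ be its field of fractions. The matrices
\[
x=\begin{pmatrix}\xi&0\\0&-\xi\end{pmatrix},\qquad
y=\begin{pmatrix}0&\eta\\\eta&0\end{pmatrix}
\]
anticommute. The sums $\sum c_{ij}x^iy^j$ with $\sum|c_{ij}|<\infty$ form a closed
unital subalgebra $\mathcal D$ of $M_2(\mathcal O)$. Comparing lexicographically least
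monomials shows that $\mathcal D$ has no zero divisors. As a module over the central
subalgebra $Z$ of series in $x^2$ and $y^2$, it is generated by $1,x,y,xy$. Inverting
the non-zero elements of $Z$ therefore gives a finite-dimensional algebra without zero
divisors over a field, and hence a division ring $D\subset M_2(K)$.

Put $\mathcal M=M_5(\mathcal D)\subset M_{10}(K)$. By Gaussian elimination over $D$,
each element of $\mathcal M$ is equivalent to a diagonal matrix in $M_5(D)$ with entries
$0$ and $1$. Consequently, \emph{each element of $\mathcal M$ has even rank over $K$}.

Let $\rho_1,\rho_2\colon\mathcal M\to M_{10}(\mathbb C)$ be the evaluations at
$(\xi,\eta)=(1,1)$ and $(\xi,\eta)=(\sqrt{-1},1)$. The central element $c=(1+x^2)/2$
takes the values $1$ and $0$ at these points, respectively. Set
\[
p=c\,\diag(1,1,0,0,x),\qquad q=(1-c)\diag(0,0,1,1,y).
\]
Then $p\circ q=0$ and $\rho_1(q)=\rho_2(p)=0$. The spaces
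\[
W_1=\ker(\rho_1(p)-1),\qquad W_2=\ker(\rho_2(q)-1)
\]
both have dimension $5$. Let $A$ be the set of all $a\in\mathcal M$ such that
$\rho_k(a)$ acts on $W_k$ as a scalar $\chi_k(a)$ for $k=1,2$. This is a closed unital
subalgebra containing $p$ and $q$, and $\chi_1,\chi_2$ are characters of it. The ideal
$I=\ker\chi_1\cap\ker\chi_2$ is a left ideal of $\mathcal M$, and
\[
A=\mathbb Cp+\mathbb Cq+I,\qquad 1-p-q\in I.
\]

Let $E_{ij}$ now denote the matrix units of $M_5(\mathcal D)$, and put
\[
f_{ij}=(1-c)(E_{i,j}+E_{i+2,j})+c\,(E_{i,j+2}+E_{i+2,j+2})\quad(i,j=1,2).
\]
These elements multiply as matrix units. They belong to $I$, because $W_1$ is supported
in the block coordinates $1,2,5$ and $W_2$ in the block coordinates $3,4,5$. Moreover,
$E_{l1}f_{11}(E_{1l}+E_{3l})=E_{ll}$ for each $l$. By Lemma~\ref{idem}, $I$ is generated
by idempotents. Lemma~\ref{lift}(2) now shows that $A$ is zero Jordan product determined
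in both senses.

Consider the continuous bilinear functional $\varphi(a,b)=\chi_1(a)\chi_2(b)$. If
$\varphi(a,b)\ne0$, then $\rho_1(a)$ and $\rho_2(b)$ have rank at least $5$. So the
ranks of $a$ and $b$ over $K$ are at least $5$, and, being even, they are at least $6$.
As $6+6>10$, it follows that $ab\ne0$. Thus $\varphi$ satisfies \eqref{P}. But
$\varphi(1,q)=1$ and $\varphi(q,1)=0$, so $\varphi$ does not factor through the product.
\end{proof}

By Lemma~\ref{lift}(1) and \cite{ALH}, a unital complex algebra generated by idempotents
has both properties. Theorems~\ref{ex1} and~\ref{ex2} therefore yield the following,
which settles \cite[Conjecture~2.7]{JX} in the negative.

\begin{corollary}
For unital complex algebras, neither of the properties of being zero product determined
and of being zero Jordan product determined implies the other. Neither of them implies
that the algebra is generated by idempotents.
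\end{corollary}

\end{document}
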